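# A short proof of Li's theorem on positive Bakry–Émery Ricci curvature on homotopy spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** W.-Q. Li proved that homotopy spheres with nonzero α-invariant carry a metric and a function with Ric + Hess f > 0, but no metric with Ric ≥ 0. This answers a question of Wei and Wylie. We give a short proof that uses no curvature-preserving gluing theorem and no holonomy theory. Outside one ball, our manifold is a convex hypersurface of revolution and f is a multiple of the height. Inside the ball f is strictly convex, so the curvature there never has to be computed.

## 1. Introduction

For a Riemannian metric $g$ and a smooth function $f$, write $\operatorname{Ric}_f=\operatorname{Ric}+\operatorname{Hess}f$. Wei and Wylie [WW, Question 7.5] asked whether a complete manifold with $\operatorname{Ric}_f\ge0$ and $f$ bounded must admit a metric with $\operatorname{Ric}\ge0$. Li showed that it need not.

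**Theorem 1** (Li [Li, Theorem 1.1]). *Let $n=8k+1$ or $8k+2$ with $k\ge1$, and let $\Sigma^n$ be a homotopy sphere with $\alpha(\Sigma)\ne0$ in $KO_n\cong\mathbb Z/2$. Then:*

*(i) $\Sigma$ admits a smooth metric $g$ and a smooth function $f$ with $\operatorname{Ric}_f>0$;*

*(ii) $\Sigma$ admits no metric with $\operatorname{Ric}\ge0$.*

*Consequently, $\Sigma$ is a counterexample to the Wei–Wylie question.*

Such spheres exist in each of these dimensions, and Hitchin showed that they have no metric of positive scalar curvature [H, pp. 44–45].

### The previous proof

To my knowledge, Li's is the only proof of Theorem 1 in the literature.

For (i), Li writes $\Sigma$ as a twisted sphere $D^n\cup_\phi D^n$. He builds a weighted cylinder by estimating the normal, mixed and tangential blocks of $\operatorname{Ric}_f$ and taking a Schur complement. He then builds a cap from two warped products. The pieces are joined by two applications of the weighted Perelman gluing theorem of Reiser and Tripaldi [RT, Theorem A], and closed up by their core completion lemma [RT, Lemma 4.3].

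For (ii), he obtains a parallel spinor and excludes it using the de Rham decomposition theorem and the classification of holonomy groups with parallel spinors [W].

### What is new

The statements in this note are known. The contribution is a simpler proof of both parts.

* **Part (i).** We use two pieces that agree exactly on an open annulus, so nothing has to be smoothed. The only curvature formula needed is the Gauss equation in Euclidean space. The cylinder estimates, the gluing theorem and the core completion lemma are all avoided.
* **Part (ii).** The de Rham theorem and the holonomy classification are replaced by the fact that two invertible anticommuting operators cannot preserve a common line. One argument covers all dimensions.

Sections 2 and 3 contain the whole proof. The appendix is not needed for Theorem 1. It shows that the construction also yields Li's weighted core metrics, again without a gluing theorem.

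The choice of examples and the use of the twisted sphere presentation are Li's. So is the idea of crossing the twist along an increasing family of metrics, so that a Hessian term dominates. The identity (4) below is familiar from the study of translating solitons of mean curvature flow; see for example [IR]. Squaring a spinor to obtain differential forms is classical; see [LM, W].

### Results used

Besides textbook Riemannian geometry and the Hodge theorem, we use three classical facts, all of which Li also uses.

* **(S)** Every homotopy sphere of dimension $n\ge7$ is diffeomorphic to $D^n\cup_\phi D^n$ for some diffeomorphism $\phi$ of $S^{n-1}$ (Smale [S]).
* **(H)** If a closed spin manifold has $\alpha\ne0$, then for every metric the Dirac operator $\mathcal D$ on the complex spinor bundle has nonzero kernel ([H]; see also [LM, Chapter II, §7]).
* **(L)** The Schrödinger–Lichnerowicz formula: $\mathcal D^2=\nabla^*\nabla+\frac14\operatorname{Scal}$ [LM, Chapter II, §8].

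## 2. Existence

**Proposition 2.** *For every $n\ge3$ and every diffeomorphism $\phi$ of $S^{n-1}$, the manifold $D^n\cup_\phi D^n$ admits $(g,f)$ with $\operatorname{Ric}_f>0$.*

*Proof.* Let $\sigma$ be the unit round metric on $S^{n-1}$. Let $D\subset\mathbb R^n$ be the closed unit ball, with polar coordinates $(r,x)$. Recall that for a metric $dr^2+k_r$, where $k_r$ is a family of metrics on $S^{n-1}$, and a function $h=h(r)$,

$$
\operatorname{Hess}h=h''\,dr^2+\tfrac12h'\,\partial_rk_r. \tag{1}
$$

**Step 1: a twisted ball with a strictly convex function.** Let $\chi(r)$ be smooth and nondecreasing, equal to $0$ on $[0,\frac13]$ and to $1$ on $[\frac23,1]$. Put $a(r)=\varepsilon\tanh(r/\varepsilon)$. Since $0\le a\le\varepsilon$ and $S^{n-1}$ is compact, we can fix $\varepsilon>0$ so that

$$
a(r)^2\sigma\le\sin^2(\tfrac13)\,\phi^*\sigma\qquad\text{for all }r\in[0,1]. \tag{2}
$$

Give $D$ the metric

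$$
g_D=dr^2+k_r,\qquad k_r=(1-\chi)\,a^2\sigma+\chi\sin^2 r\;\phi^*\sigma .
$$

It is smooth at the origin because $a$ is smooth and odd with $a'(0)=1$. For $0<r\le1$,

$$
\partial_rk_r=\Big[2(1-\chi)aa'\,\sigma+\chi\sin(2r)\,\phi^*\sigma\Big]+\chi'\big(\sin^2 r\;\phi^*\sigma-a^2\sigma\big)>0. \tag{3}
$$

Indeed, the square bracket is a convex combination of positive definite forms. The last term vanishes for $r\le\frac13$, and is nonnegative for $r\ge\frac13$ by (2).

By (1) and (3), the smooth function $-\cos r$ has positive definite Hessian for $0<r\le1$. At the origin its Hessian equals $g_D$. Since $D$ is compact, we can fix $\lambda>0$ so large that

$$
\operatorname{Ric}+\lambda\operatorname{Hess}(-\cos r)>0\quad\text{on }(D,g_D).
$$

**Step 2: a long convex hypersurface.** Choose a smooth function $\beta:\mathbb R\to\mathbb R$ with

$$
\beta(z)=\tfrac12z^2\ \text{ for }z\le0,\qquad \beta''>0,\qquad \lambda\beta'<n-2 .
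$$

To obtain it, take a positive smooth function that equals $1$ on $(-\infty,0]$ and has integral less than $(n-2)/\lambda$ over $[0,\infty)$, and integrate twice from $0$. This is where $n\ge3$ is used. On $\mathbb R^n\times\mathbb R$, set

$$
\Phi(y,z)=\tfrac12|y|^2+\beta(z),\qquad E=\{\Phi=\tfrac12\},
$$

and give $E$ the induced metric.

The function $\Phi$ has positive definite Hessian and attains its minimum $0$ at the origin. Hence each ray from the origin meets $E$ exactly once, transversally, and radial projection $E\to S^n$ is a diffeomorphism. The part of $E$ where $z\le0$ is the lower unit hemisphere, and there the projection is the identity.

Let $N=|\nabla\Phi|$. The outward unit normal and the second fundamental form of $E$ are

$$
\nu=\frac{(y,\beta')}{N},\qquad \mathrm{II}=\frac{|dy|^2+\beta''\,dz^2}{N}\bigg|_{TE}.
$$

Thus all principal curvatures $\kappa_1,\dots,\kappa_n$ are positive. At least $n-1$ of them equal $1/N$. This is because every vector $V=(v,0)$ with $v\perp y$ is tangent to $E$ and satisfies $\mathrm{II}(V,\cdot)=\langle V,\cdot\rangle/N$.

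By the Gauss equation, $\operatorname{Ric}$ is diagonal in an orthonormal principal frame, with entries $\kappa_i\sum_{j\ne i}\kappa_j$. The height function on $E$ has $\operatorname{Hess}z=-\langle\nu,\partial_z\rangle\,\mathrm{II}$. So the eigenvalues of $\operatorname{Ric}+\lambda\operatorname{Hess}z$ on $E$ are

$$
\kappa_i\Big(\sum_{j\ne i}\kappa_j-\frac{\lambda\beta'}N\Big),\qquad i=1,\dots,n. \tag{4}
$$

The $i$-th one is at least $\kappa_i\,(n-2-\lambda\beta')/N$, which is positive.

**Step 3: the pieces overlap isometrically.** Parametrize the lower hemisphere of $E$ by $(r,x)\mapsto(x\sin r,-\cos r)$. In these coordinates the metric is $dr^2+\sin^2r\;\sigma$, and $z=-\cos r$. On the annulus $\{\frac23<r<1\}\subset D$ we have $g_D=dr^2+\sin^2r\;\phi^*\sigma$. Therefore

$$
J(r,x)=(r,\phi(x))
$$

is an isometry from this annulus onto the annulus $\{\frac23<r<1\}\subset E$, and $z\circ J=-\cos r$.

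Remove the cap $\{r\le\frac23\}$ from $E$ and attach the interior of $D$ by $J$. Call the resulting manifold $M$. The two metrics agree on the open overlap, and so do the functions $-\lambda\cos r$ and $\lambda z$. They define a smooth pair $(g,f)$ on $M$, and $\operatorname{Ric}_f>0$ by Steps 1 and 2.

Finally, $M$ is the union of $D$ and $E\setminus\{r<1\}$, with boundaries identified by $x\mapsto\phi(x)$. Radial projection identifies $E\setminus\{r<1\}$ with a closed round ball in $S^n$ and does not change the boundary coordinate $x$. Hence $M\cong D^n\cup_\phi D^n$. ∎

## 3. Nonexistence

**Proposition 3.** *Let $M$ be a closed connected spin manifold of dimension $n\ge3$, with $\alpha(M)\ne0$ and $H^p(M;\mathbb R)=0$ for $0<p<n$. Then $M$ has no metric with $\operatorname{Scal}\ge0$.*

*Proof.* Suppose it has one, and let $\mathcal S$ be the complex spinor bundle. By (H) there is a spinor $\psi\not\equiv0$ with $\mathcal D\psi=0$. By (L),

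$$
0=\int_M\Big(|\nabla\psi|^2+\tfrac14\operatorname{Scal}\,|\psi|^2\Big).
$$

So $\psi$ is parallel, and in particular nowhere zero. The orthogonal projection $P$ onto the line $\mathbb C\psi$ is then a parallel section of $\operatorname{End}\mathcal S$.

Clifford multiplication by forms,

$$
c:\Lambda^*T^*M\otimes\mathbb C\to\operatorname{End}\mathcal S,
$$

is a parallel bundle map. It is surjective, because the complex Clifford algebra acts on its irreducible spinor module as the full matrix algebra. Its restriction to the parallel subbundle $(\ker c)^\perp$ is therefore a parallel isomorphism. Hence $P=c(\omega)$ for a parallel form $\omega$.

Each homogeneous component of $\omega$ is parallel, hence harmonic. By the Hodge theorem, the components of degree $0<p<n$ vanish. So at any point, in terms of Clifford multiplication by an orthonormal basis $e_1,\dots,e_n$,

$$
P=s\,\mathrm{Id}+t\,e_1\cdots e_n\qquad\text{for some }s,t\in\mathbb C .
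$$

The operators $e_1e_2$ and $e_2e_3$ commute with $e_1\cdots e_n$. They therefore commute with $P$ and preserve its image $\mathbb C\psi$. Being invertible, they act on this line by nonzero scalars. But $e_1e_2$ and $e_2e_3$ anticommute, and nonzero scalars do not. This is a contradiction. ∎

**Proof of Theorem 1.** Since $n\ge9$, part (i) follows from (S) and Proposition 2. A homotopy sphere of this dimension is spin and has no cohomology in degrees $0<p<n$. Since $\operatorname{Ric}\ge0$ implies $\operatorname{Scal}\ge0$, part (ii) follows from Proposition 3. As $\Sigma$ is compact, $g$ is complete and $f$ is bounded. So $\Sigma$ is a counterexample to the Wei–Wylie question. ∎

## Appendix. Weighted core metrics

A pair $(g,f)$ with $\operatorname{Ric}_f>0$ on an $n$-manifold is a *weighted core metric* if the manifold contains an isometrically embedded unit round $n$-dimensional hemisphere on which $f$ is constant [RT]. Li proves that twisted spheres have such metrics [Li, Theorem 5.1], and uses this for his results on connected sums. To recover this refinement, we only need to change Step 1 above.

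**Proposition 4.** *For $n\ge3$, every twisted sphere $D^n\cup_\phi D^n$ admits a weighted core metric.*

*Proof.* We first extend the hemisphere slightly past its equator, until the slices start to expand again. As in the connected sum construction of [RT], the weight compensates for the convexity of the warping function.

Put $m=n-1\ge2$. For a metric $dt^2+b(t)^2\sigma$ and a function $u(t)$, the standard warped product formulas give the eigenvalues of $\operatorname{Ric}_u$ as

$$
-m\frac{b''}b+u''\qquad\text{and}\qquad-\frac{b''}b+(m-1)\frac{1-b'^2}{b^2}+\frac{u'b'}b. \tag{5}
$$

Let $\delta>0$ and $R=\frac\pi2+\delta$. Choose a smooth function $w$ that vanishes on $[0,\frac\pi2]$ and satisfies $0\le w''\le\frac32$ and $w'(R)>\delta$. On $[0,R]$, set

$$
b=\sin t+w,\qquad u=mw .
$$

The region $t\le\frac\pi2$ is the unit hemisphere, with $u=0$. On $[\frac\pi2,R]$ we have

$$
b=1+O(\delta),\qquad b'=O(\delta),\qquad u'=O(\delta),\qquad b''=w''-1+O(\delta),
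$$

with constants depending only on $m$. There the eigenvalues (5) equal $m+O(\delta)$ and $m-w''+O(\delta)$. Since $m-w''\ge\frac12$, we can fix $\delta$ so that $\operatorname{Ric}_u>0$ on $\{t\le R\}$.

We have $b'(R)>\delta-\sin\delta>0$, so $b'>0$ on $[R_0,R]$ for some $R_0\in(\frac\pi2,R)$. Extend $b$ and $u$ smoothly to $[0,\infty)$ so that $b$ is bounded, $b'>0$ on $[R_0,\infty)$, and $u=0$ on $[R+1,\infty)$. No curvature condition is imposed on the extension.

Now define $g_D$ as in Step 1, but with $a(r)=\varepsilon\,b(r/\varepsilon)$. Take $\varepsilon$ so small that (2) holds and $\varepsilon(R+1)<\frac13$. Then (3) holds for $\varepsilon R_0\le r\le1$. Put $u_\varepsilon(r)=u(r/\varepsilon)$. The $(0,2)$-tensors $\operatorname{Ric}$ and $\operatorname{Hess}$ are unchanged when the metric is multiplied by a constant. Hence $\operatorname{Ric}+\operatorname{Hess}u_\varepsilon>0$ on $\{r\le\varepsilon R\}$.

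Choose a smooth nondecreasing function $\zeta$ on $[0,1]$ that vanishes exactly on $[0,\varepsilon R_0]$ and equals $1$ on $[\frac23,1]$. Define $h(r)$ by $h'=\zeta\sin r$ and $h(1)=-\cos1$. By (1) and (3), $\operatorname{Hess}h$ vanishes for $r\le\varepsilon R_0$ and is positive definite for $r>\varepsilon R_0$.

Set $f=u_\varepsilon+\lambda h$. On $\{r\le\varepsilon R\}$ we have $\operatorname{Ric}_f>0$ for every $\lambda\ge0$. On the compact set $\{r\ge\varepsilon R\}$ we have $\operatorname{Ric}_f>0$ once $\lambda$ is large. Fix such a $\lambda$.

For $r\ge\frac23$ we again have $g_D=dr^2+\sin^2r\;\phi^*\sigma$ and $f=-\lambda\cos r$. So Steps 2 and 3 apply unchanged. The region $\{r\le\varepsilon\pi/2\}\subset D$ is a round hemisphere of radius $\varepsilon$ on which $f$ is constant. Multiplying the final metric by $\varepsilon^{-2}$ completes the proof. ∎
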